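\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ran}{ran}

\title{The orbits of $\mathcal{D}$-maximal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cholak, Gerdes and Lange sorted the $\D$-maximal sets into ten Types, each containing complete and incomplete sets. The first six Types are single orbits in $\E$, and each of the others contains infinitely many orbits. We show that every orbit of $\D$-maximal sets meets every high c.e.\ degree. In particular, every $\D$-maximal set is automorphic to a complete set. On each of Types 7, 8 and 9, being automorphic is a universal $\Sigma^1_1$ equivalence relation and some orbit is $\Sigma^1_1$-complete. On Type 10 the relation is arithmetical. We also show that all ten Types are elementarily definable.
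\end{abstract}
\maketitle

\section{Introduction}

The computably enumerable (c.e.) sets, ordered by inclusion, form a lattice $\E$. We call $A$ and $B$ \emph{automorphic}, and write $A\approx B$, if some automorphism of $\E$ sends $A$ to $B$. The classes of $\approx$ are the \emph{orbits}. Much of the work on $\E$ is directed at two questions.

\begin{question}
Which c.e.\ sets are automorphic to complete sets?
\end{question}

\begin{question}
How hard is it to tell whether two c.e.\ sets are automorphic?
\end{question}

Both have simple answers for maximal sets. These form an orbit (Soare \cite{So74}), whose degrees are exactly the high c.e.\ degrees (Martin \cite{Ma}). The hemimaximal sets \cite{DS} and the Herrmann sets \cite{CDHe} also form definable orbits with complete members. The general picture is different. Harrington and Soare \cite{HS91} found noncomputable sets that are not automorphic to any complete set, and Cholak, Downey and Harrington \cite{CDH} constructed a set $A$ for which $\{e: W_e\approx A\}$ is $\Sigma^1_1$-complete.

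The well-behaved sets just listed are all \emph{$\D$-maximal}, a special case of the \emph{$\D$-hhsimple} sets of Herrmann and Kummer \cite{HK}. (Definitions are in \S\ref{S:back}.) Cholak, Gerdes and Lange assigned one of ten Types to each c.e.\ set and proved the following.

\begin{theorem}[{\cite[Theorem 4.1]{CGL}}]\label{T:CGL}
Each Type contains complete and incomplete $\D$-maximal sets. The $\D$-maximal sets of Type $n$ form one orbit if $n\le 6$, and infinitely many orbits if $n\ge 7$.
\end{theorem}

They left open whether every $\D$-maximal set is automorphic to a complete set (\cite[\S4]{CGL}, see also \cite{Ch}), whether a $\D$-hhsimple set can have a $\Sigma^1_1$-complete orbit \cite[\S1]{CGL}, and whether all the Types are definable \cite[Question 3.18]{CGL}.

Our goal is to answer all three positively. The main result, Theorem~\ref{T:main}, says that every orbit of $\D$-maximal sets meets every high c.e.\ degree. It also says that isomorphism of computable graphs reduces to $\approx$ on each of Types 7, 8 and 9, while $\approx$ is arithmetical on Type 10. The reduction uses neither \cite{CDH} nor any extension theorem, so it also gives a new proof of the main theorem of \cite{CDH}.

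We define the Types in $\E$ in \S\ref{S:def}. In \S\ref{S:main} we classify the orbits by ideals of $\E$, and we treat degrees and Type 10. Graphs are coded in \S\ref{S:code}. These two sections each rely on a representation theorem, and both of those theorems come from a single tree construction, given in \S\ref{S:con}. Open questions appear in \S\ref{S:Q}.

\section{Background and definitions}\label{S:back}

Our notation follows \cite{So87}. A star means ``modulo finite sets''. By \cite{So74}, infinite coinfinite sets are automorphic in $\E$ iff they are automorphic in $\E^*$. We often use the fact that a disjoint union of two c.e.\ sets is computable iff both halves are.

\subsection{Ideals and $\D$-maximal sets}
An \emph{ideal} is an ideal of $\E$ containing the finite sets. It is \emph{listable} if it is proper and is generated, modulo finite sets, by a uniformly c.e.\ sequence. For ideals $\I,\I'$ we write $\I\cong_c\I'$ if there is a lattice isomorphism $\I^*\to\I'^*$ under which the computable sets correspond exactly to the computable sets. A c.e.\ set $A$ determines three ideals:
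\begin{gather*}
\E(A)=\{W: W\subseteq^*A\},\qquad \D(A)=\{W: W\cap A\text{ is finite}\},\\
\J(A)=\{W: W-A\text{ is c.e.}\}.
\end{gather*}
If $A$ is infinite then $\D(A)$ is listable: copy each $W_e$ until it is seen to meet $A$.

\begin{definition}
A noncomputable c.e.\ set $A$ is \emph{$\D$-hhsimple} if $\E/\J(A)$ is a boolean algebra. It is \emph{$\D$-maximal} if for each c.e.\ $W\notin\J(A)$ there is an $R\in\J(A)$ with $W\cup R=\omega$.
\end{definition}

By the reduction principle, $R$ can be taken computable. The ideal $\J(A)$ is proper because $A$ is noncomputable.

\subsection{The ten Types}
A family of c.e.\ sets disjoint from $A$ \emph{generates} $\D(A)$ if its finite unions are cofinal in $\D(A)$ modulo finite sets. In the following list, $R$ and the $R_i$ are infinite and computable, the $R_i$ are pairwise disjoint, $D$ and the $D_i$ are noncomputable, and $i$ ranges over $\omega$.
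\begin{enumerate}
\item $\{\emptyset\}$.
\item $\{R\}$.
\item $\{D\}$.
\item $\{R_i\}$.
\item $\{D\}\cup\{R_i\}$, where $D$ is disjoint from every $R_i$.
\item $\{D_i\}$, where the $D_i$ are pairwise disjoint.
\item $\{D\}\cup\{R_i\}$, where $D$ meets infinitely many $R_i$.
\item $\{D_i\}\cup\{R_i\}$, where the $D_i$ are pairwise disjoint.
\item $\{D_i\}\cup\{R_i\}$, where the $D_i$ increase, no $D_{i+1}-D_i$ is c.e., and for each $i$ infinitely many $R_j-D_i$ are infinite.
\item $\{D_i\}$, where the $D_i$ increase and no $D_{i+1}-D_i$ is c.e.
\end{enumerate}
Every $\D(A)$ has a generating family of one of these forms \cite[Theorem 3.10]{CGL}. The \emph{Type} of $A$ is the least number of such a form.

\subsection{Known results}
We will use the following.

\begin{theorem}\label{T:known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Downey and Stob \cite{DS})} The hemimaximal sets, that is, the halves of splittings of maximal sets into two noncomputable c.e.\ sets, form an orbit.
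\item[(b)] \textup{(Cholak and Harrington \cite{CH})} Automorphic simple sets are automorphic via an automorphism of $\E^*$ given by a $\Delta^0_6$ function on indices.
\item[(c)] \textup{(Robinson \cite{Ro})} Each high c.e.\ degree contains a c.e.\ set $H$ with an enumeration such that $y\mapsto\mu s\,[H_s\rest y=H\rest y]$ dominates every computable function.
\item[(d)] \textup{(Fokina et al.\ \cite{FF})} For each $\Sigma^1_1$ equivalence relation $E$ on $\omega$ there are uniformly computable directed graphs $\Gamma_m$ with domain $\omega$ such that $m\mathrel{E}m'$ iff $\Gamma_m\cong\Gamma_{m'}$.
\end{enumerate}
\end{theorem}

Part (d) is proved in \cite{FF} for trees, which we regard as graphs.

\section{The Types are definable}\label{S:def}

Fix a c.e.\ set $A$. In this section $X$ and $Y$ range over $\D(A)$, and $R$ ranges over the computable members of $\D(A)$. Finiteness and computability are definable in $\E$, so the following conditions on $A$ are elementary.
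\begin{enumerate}
\item[(T1)] Every $Y$ is finite.
\item[(T2)] Some $R$ almost contains every $Y$.
\item[(T3)] Some $X$ almost contains every $Y$.
\item[(T4)] Every $Y$ is almost contained in some $R$.
\item[(T5)] $\exists X\,\forall Y\,\exists R\ (R\cap X=\emptyset$ and $Y\subseteq^*X\cup R)$.
\item[(T6)] For cofinally many $X$, every $Y-X$ is c.e.
\item[(T7)] $\exists X\,\forall Y\,\exists R\ (Y\subseteq^*X\cup R)$.
\item[(T8)] For cofinally many $X$, $\forall Y\,\exists R\ (Y-(X\cup R)$ is c.e.$)$.
\item[(T9)] $\forall X\,\exists R\ (R-X$ is infinite$)$.
\end{enumerate}
Each of (T1)--(T5) implies (T6), and each of (T6) and (T7) implies (T8).

\begin{theorem}\label{T:def}
The Type of $A$ is the least $n$ for which \textup{(T$n$)} holds, and it is $10$ if there is no such $n$. Hence every Type is elementarily definable in $\E$.
\end{theorem}

\begin{proof}
We ignore finite differences. A generating family of form $n\le9$ gives (T$n$). For $n=6$ and $n=8$, the finite unions of generators serve as the sets $X$. For $n=9$, no finite union of generators contains all the $R_j$. The other cases are immediate. It remains to produce a family of form $n$ when (T$n$) is the first condition to hold. This is clear for $n\le3$.

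Let $n\ge4$. There is no largest $R$. Indeed, if $R$ were largest then no $Y-R$ would have an infinite computable subset, giving (T2). So the computable members of $\D(A)$ are generated by infinite, pairwise disjoint computable sets $R_0,R_1,\dots$. This settles $n=4$.

If $n=5$, the witness $X$ is noncomputable because (T4) fails. There is no largest $R$ disjoint from $X$ because (T3) fails. So we can choose pairwise disjoint generators for these sets $R$, and we obtain form 5.

If $n=6$, take a cofinal chain $X_0\subseteq X_1\subseteq\cdots$ of witnesses. The differences $X_{k+1}-X_k$ are c.e., and infinitely many are noncomputable because (T5) fails. Grouping $X_0$ and these differences into consecutive finite unions gives form 6.

If $n=7$, the witness $X$ is noncomputable because (T4) fails, and it meets infinitely many $R_i$ because (T5) fails.

If $n=8$, take a cofinal chain of witnesses $X_k$, and computable $R^k\in\D(A)$ such that $X_{k+1}-(X_k\cup R^k)$ is c.e. These differences and $X_0$ are pairwise disjoint, and together with the $R_i$ they generate $\D(A)$. Infinitely many of them are noncomputable because (T7) fails. Discard the others.

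If $n=9$, the failure of (T6) gives $D_0\in\D(A)$ such that every $X\supseteq D_0$ has a $Y$ with $Y-X$ not c.e. Let $D_{i+1}$ be the union of $D_i$, such a $Y$ for $X=D_i$, and the $i$th member of $\D(A)$. Then $D_{i+1}-D_i$ is not c.e., so $D_i$ is noncomputable. By (T9), infinitely many $R_j-D_i$ are infinite.
\end{proof}

In particular, if $A$ has Type 10 then $\D(A)$ has no largest member modulo finite sets, but some member almost contains all the computable members.

\section{Degrees and complexity of the orbits}\label{S:main}

We can now state our main result.

\begin{theorem}\label{T:main}\leavevmode
\begin{enumerate}
\item A c.e.\ degree meets every orbit of $\D$-maximal sets iff it is high. In particular, every such orbit contains both complete and incomplete sets.
\item Let $n\in\{7,8,9\}$. From a computable directed graph $\Gamma$ with domain $\omega$ we can compute an index for a $\D$-maximal set $A_\Gamma$ of Type $n$ so that
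\[\Gamma\cong\Gamma'\iff A_\Gamma\approx A_{\Gamma'}.\]
Hence every $\Sigma^1_1$ equivalence relation on $\omega$ is computably reducible to $\approx$ on the $\D$-maximal sets of Type $n$, and one of these sets has a $\Sigma^1_1$-complete orbit.
\item On the $\D$-maximal sets of Type $10$, the relation $\approx$ is arithmetical.
\end{enumerate}
\end{theorem}

Together with Theorems \ref{T:CGL} and \ref{T:def}, this shows that Types 7, 8 and 9 are exactly the Types in which a $\D$-maximal set can have a nonarithmetical orbit. We prove (1) and (3) in this section and (2) in \S\ref{S:code}.

\subsection{Ideals as complete invariants}
The first representation theorem, proved in \S\ref{S:proofA}, says that nothing restricts $\D(A)$ beyond listability.

\begin{theorem}\label{T:A}
For each listable ideal $\I$ and each high c.e.\ degree $\mathbf h$ there is a $\D$-maximal set $M\in\mathbf h$ with $\D(M)\cong_c\I$.
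\end{theorem}

The next lemma is known (see \cite{So74} and \cite[\S5]{CH}). We derive it from Theorem~\ref{T:A}.

\begin{lemma}\label{L:inside}
If $A$ and $B$ are noncomputable c.e.\ sets, then $\E(A)\cong_c\E(B)$.
\end{lemma}

\begin{proof}
Take a $\D$-maximal $M$ with $\D(M)\cong_c\E(A)$. Then $\D(M)=\E(A')$ for some noncomputable $A'$ disjoint from $M$. By $\D$-maximality, $M\sqcup A'$ is maximal. So $A'$ is hemimaximal and $\E(A')\cong_c\E(A)$. Do the same for $B$ and apply Theorem~\ref{T:known}(a).
\end{proof}

Arguments like the following one were used for particular orbits in \cite{CDHe,CH}.

\begin{theorem}\label{T:class}
Two $\D$-maximal sets $A$ and $B$ are automorphic iff $\D(A)\cong_c\D(B)$.
\end{theorem}

\begin{proof}
Only the implication from right to left needs proof. We work modulo finite sets. The map $W\mapsto(W\cap A,W-A)$ identifies $\J(A)$ with $\E(A)\times\D(A)$, and $W$ is computable iff both coordinates are. So Lemma~\ref{L:inside} gives an isomorphism $\varphi$ witnessing $\J(A)\cong_c\J(B)$ with $\varphi(A)=B$.

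Let $\Phi$ agree with $\varphi$ on $\J(A)$. For $W\notin\J(A)$, choose a computable $R\in\J(A)$ with $W\cup R=\omega$, and put
\[\Phi(W)=\varphi(W\cap R)\cup\overline{\varphi(R)}.\]
Enlarging $R$ to $R'$ does not change this value, since $W\cap R'=(W\cap R)\sqcup(R'-R)$ and $\varphi(R'-R)=\varphi(R')-\varphi(R)$. So $\Phi$ is well defined. It preserves inclusion: two sets outside $\J(A)$ can be treated with the same $R$, and for $X\in\J(A)$ we have $\varphi(X)\subseteq\varphi(X\cap R)\cup\overline{\varphi(R)}$. The same recipe applied to $\varphi^{-1}$ gives the inverse of $\Phi$.
\end{proof}

Thus the orbits of $\D$-maximal sets correspond bijectively to the $\cong_c$-classes of listable ideals.

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Given a $\D$-maximal $A$ and a high $\mathbf h$, apply Theorem~\ref{T:A} to $\D(A)$. The resulting $M\in\mathbf h$ is automorphic to $A$ by Theorem~\ref{T:class}. Conversely, the orbit of the maximal sets meets only high degrees \cite{Ma}.
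\end{proof}

\subsection{Sets of Type 10}
Call a $\D$-maximal set $A$ \emph{enlargeable} if there is a noncomputable c.e.\ set $F$, disjoint from $A$, such that $Y-F$ is c.e.\ for all $Y\in\D(A)$. This property is elementary.

\begin{lemma}\label{L:sameJ}
Let $A$ and $B$ be $\D$-maximal sets of Type $10$ with $\J(A)=\J(B)$. If both or neither are enlargeable, then $A\approx B$.
\end{lemma}

\begin{proof}
Write $\J$ for $\J(A)$. Call $X\in\J$ a \emph{summand} if $W-X$ is c.e.\ for all $W\in\J$. The summands include $A$, $B$, the computable members of $\J$, and any witness to enlargeability. They are closed under finite unions. If $M\supseteq A$ is a summand, then $Y\mapsto(Y\cap M,Y-M)$ identifies $\D(A)$ with $\E(M-A)\times\D(M)$ modulo finite sets, respecting computability. By Theorem~\ref{T:class}, it suffices to find a summand $M\supseteq A\cup B$ with $\E(M-A)\cong_c\E(M-B)$.

If $F_A$ and $F_B$ witness enlargeability, let $M=A\cup B\cup F_A\cup F_B$. Then $F_A$ is half of a splitting of $M-A$, so $M-A$ is noncomputable. The same holds for $M-B$, and Lemma~\ref{L:inside} applies.

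Suppose neither set is enlargeable. The sets $B-A$ and $A-B$ are summands, so they are computable. Since $\D(A)$ has no largest member, it contains an infinite computable $R$ disjoint from $A\cup B$. Let $M=A\cup B\cup R$. Then $M-A$ and $M-B$ are both infinite and computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Let $A$ and $B$ be $\D$-maximal of Type 10. We claim that $A\approx B$ iff both or neither are enlargeable and some $\Delta^0_6$ automorphism $\Psi$ of $\E^*$ maps $\J(A)$ onto $\J(B)$. This condition is arithmetical.

If it holds, then $\Psi(A)\approx B$ by Lemma~\ref{L:sameJ}. Conversely, suppose $\Phi(A)=B$. Let $G\in\D(A)$ almost contain all computable members of $\D(A)$, and put $S=A\cup G$. Then $S$ is coinfinite and its complement has no infinite computable subset, so $S$ is simple. If $R\in\J(A)$ is computable, then so is $R-A$, and hence $R\subseteq^*S$. By $\D$-maximality,
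\[\J(A)=\{W: W\cup S\text{ is coinfinite}\}.\]
Theorem~\ref{T:known}(b) gives a $\Delta^0_6$ automorphism $\Psi$ with $\Psi(S)=^*\Phi(S)$. It follows that $\Psi(\J(A))=\Phi(\J(A))=\J(B)$.
\end{proof}

\subsection{Questions}\label{S:Q}
A c.e.\ set computes each half of each of its splittings. So Theorem~\ref{T:main}(1) extends as follows.

\begin{corollary}
If half of some splitting of $A$ is $\D$-maximal, then $A$ is automorphic to a complete set.
\end{corollary}

This covers every $\D$-hhsimple $A$ for which $\E/\J(A)$ has an atom. Indeed, by reduction the atom is represented by a computable set $C$, and then $A\cap C$ is $\D$-maximal. We do not settle the atomless case, nor do we determine the nonhigh degrees in a given orbit.

\begin{question}
Is every $\D$-hhsimple set automorphic to a complete set? Does every orbit of $\D$-maximal sets of Type at least $3$ contain a low set?
\end{question}

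\section{Coding graphs into sets of Types 7, 8 and 9}\label{S:code}

\subsection{Overview}
We describe a lattice of sets by hand, so that its symmetries are visible, and then show that it is a copy of $\E$. As in \cite{CDH}, the nodes of a tree are represented by pairwise disjoint sets, each noncomputable at infinitely many places. Here the tree order is recorded by how those places accumulate in a Stone space. (For a systematic use of duality in $\E^*$, see Shavrukov \cite{Sh}.)

A \emph{cell system} on an infinite computable set $\Omega$ is a computable sequence $\Pa_0=\{\Omega\},\Pa_1,\dots$ of finite partitions of $\Omega$ into nonempty computable sets, each refining the one before. A \emph{cell} is a finite union of parts. For an ideal $\I$ of c.e.\ subsets of $\Omega$, let
\[\La(\I)=\{X\cup(C-R): X\in\I,\ C\text{ a cell},\ R\in\I\text{ computable}\}.\]
This is a lattice of c.e.\ sets. Its computable members are the sets that differ from a cell by a computable member of $\I$, and so they are exactly its complemented members. The second representation theorem is proved in \S\ref{S:proofB}.

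\begin{theorem}\label{T:B}
Let $\I$ be generated by a uniformly c.e.\ sequence $D_0\subseteq D_1\subseteq\cdots$. Assume that
\begin{enumerate}
\item[$(\dagger)$] for each nonempty cell $C$ and each $X\in\I$, the set $C-X$ contains an infinite computable member of $\I$.
\end{enumerate}
Then there is a bijection $q\colon\Omega\to\omega$ with $\{q(W):W\in\La(\I)\}=\E$. The map $q\rest D_0$ is partial computable, uniformly in the cell system and the sequence.
\end{theorem}

\subsection{The lattice of a tree}
Let $N$ be the tree consisting of the \emph{root} $\emptyset$, the \emph{hubs} $(c)$ for $c\in\omega$, and the sequences
\[a=(c,i,(k_1,l_1),\dots,(k_j,l_j)),\qquad 0\le j\le i^2+i,\]
where $c,i$ and the $k$'s and $l$'s lie in $\omega$. For fixed $c$ and $i$, these sequences form the \emph{block} $N_{c,i}$. The \emph{label} of $a$ is $\lambda(a)=(l_1,\dots,l_j)$. The \emph{cone} of a point of $N$ is the set of its extensions in $N$.

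A \emph{tag} is a member of $\omega^{<\omega}$ or one of the symbols $*,\diamond,r_0,r_1,\dots$. Let $\Omega$ be the set of triples $(a,w,z)$ with $a\in N$, $w$ a tag and $z\in\omega$. For $X\subseteq\omega$, write $X\col{a,w}=\{(a,w,z):z\in X\}$. The sets $\omega\col{a,w}$ are the \emph{columns}.

We identify each boolean combination of cones with its preimage in $\Omega$, and we take these sets as the cells. A boolean combination of finitely many cones is nonempty iff it contains the root or the apex of one of those cones. So emptiness is decidable, and the atoms generated by the first $n$ cones form a cell system.

Let $K$ be the halting set. Applying \S\ref{S:def} to a fixed set of Type 10, we obtain a uniformly c.e.\ chain $G_0\subseteq G_1\subseteq\cdots$ such that no $G_m$ almost contains all the others, and every computable subset of any $G_m$ is almost contained in $G_0$.

Given an infinite computable tree $T\subseteq\omega^{<\omega}$, let $\I_T$ be the ideal with the following \emph{generators}:
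\begin{itemize}
\item $\omega\col{a,r_m}$, for $a\in N$ and $m\in\omega$;
\item $G_m\col{(1),\diamond}$, for $m\in\omega$;
\item $A^7=K\col{\emptyset,*}$ and $A^*=\bigcup_cK\col{(c),*}$;
\item $Y_{c,i}=\bigcup\{K\col{a,\sigma}:a\in N_{c,i},\ \sigma\in\omega^{<\omega}\}$, for $c,i\in\omega$;
\item $B_{c,\sigma}=\bigcup\{K\col{a,\sigma}:a\in N_{c,i},\ i\ge|\sigma|,\ \lambda(a)\preccurlyeq\sigma\}$, for $c\in\omega$ and $\sigma\in T$.
\end{itemize}
Put $A^8=K\col{(0),*}$ and $A^9=K\col{(1),*}$, and let $a_7=\emptyset$, $a_8=(0)$, $a_9=(1)$.

For each $a$, a member of $\I_T$ meets only finitely many of the columns $\omega\col{a,r_m}$, so $(\dagger)$ holds. Apply Theorem~\ref{T:B} with $D_0=A^7\cup A^*$. It shows that $\La_T=\La(\I_T)$ is isomorphic to $\E$, and that indices for the images of $A^7,A^8,A^9$ can be computed from $T$. From now on we work in $\La_T$.

\subsection{Boundaries}
Let $\mathcal S$ be the Stone space of the algebra of computable members of $\La_T$ modulo finite sets. Write $[R]$ for the clopen set given by $R$. For $W\in\La_T$, define
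\begin{align*}
\Int W&=\textstyle\bigcup\{[R]: R\in\La_T\text{ computable},\ R\subseteq^*W\},\\
\partial W&=\{u\in\mathcal S: W\cap R\text{ is noncomputable for all }R\in u\}.
\end{align*}
We identify $a\in N$ with the ultrafilter generated by the sets $C-R$, where $C$ is a cell containing $a$ and $R\in\I_T$ is computable. Since $N$ has no infinite path, every ultrafilter on the cells comes from a point of $N$. Hence $N$ is exactly the set of $u\in\mathcal S$ that contain no member of $\I_T$. The cells form a basis for its topology. A neighborhood of the root contains almost all hubs, a neighborhood of $(c)$ contains almost all blocks $N_{c,i}$, and a neighborhood of a point in a block contains almost all its children.

\begin{lemma}\label{L:bd}\leavevmode
\begin{enumerate}
\item $\partial(X\cup Y)\subseteq\partial X\cup\partial Y$. If $X\subseteq^*Y$ then $\partial X\subseteq\partial Y\cup\Int Y$.
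\item If $W=X\cup(C-R)$ as in the definition of $\La_T$, then $N\cap\Int W=C$.
\item $\partial\,\omega\col{a,r_m}=\emptyset$, $\partial\, G_m\col{(1),\diamond}\subseteq\{(1)\}$, $\partial A^n=\{a_n\}$, and $\partial Y_{c,i}=N_{c,i}$. The set $\partial A^*$ consists of the root and the hubs, and
\[\partial B_{c,\sigma}=\{(c)\}\cup\{a\in N_{c,i}: i\ge|\sigma|,\ \lambda(a)\preccurlyeq\sigma\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is clear. If $u\notin\partial Y$, take $R\in u$ with $Y\cap R$ computable. Either $Y\cap R\in u$, so $u\in\Int Y$, or $R-Y\in u$, so $u\notin\partial X$.

(2) Clearly $C\subseteq\Int W$. If $C'-R'\subseteq^*W$ for a cell $C'$ and $R'\in\I_T$, then the cell $C'-C$ lies in $\I_T$, so it is empty by $(\dagger)$.

(3) Let $R\in\I_T$ be computable. Almost every member of $R$ with a tag in $\omega^{<\omega}\cup\{*\}$ has its last coordinate in $K$. Almost every member with tag $\diamond$ lies in $G_0\col{(1),\diamond}$. So each set $Z$ under consideration has $Z\cap R$ computable, and hence $\partial Z\subseteq N$. A cell missing $Z$ also misses $\partial Z$. On the other hand, if $Z\supseteq K\col{a,w}$ is one of the unions of copies of $K$ and $a\in C$, then $Z\cap(C-R)$ is noncomputable, since in that column it is $K$ with a computable subset removed. So for such $Z$, the boundary is the closure of the set of points at which its copies of $K$ sit.
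\end{proof}

\begin{lemma}\label{L:types}
In $\La_T$, the set $A^n$ is $\D$-maximal and has Type $n$, for $n=7,8,9$.
\end{lemma}

\begin{proof}
The set $A^n$ is noncomputable. For $X\in\I_T$, the set $X-A^n$ is almost equal to $X-\omega\col{a_n,*}$, so it lies in $\I_T$. Thus $\I_T\subseteq\J(A^n)$, and cells omitting $a_n$ also belong to $\J(A^n)$. Let $W=X\cup(C-R)$. If $a_n\notin C$ then $W\in\J(A^n)$. If $a_n\in C$ then $W\cup(\overline C\cup R)=\Omega$. So $A^n$ is $\D$-maximal.

If $W\in\D(A^n)$ then $a_n\notin\Int W$, since $a_n\in\partial A^n$. So $\D(A^n)$ is generated by the cells omitting $a_n$ and the sets $Z-A^n$ for generators $Z$. Hence $\D(A^7)$ is generated by $A^*$ and computable sets, which gives (T7). The ideal $\D(A^8)$ is generated by the pairwise disjoint sets $B_{0,\sigma}$ and computable sets, which gives (T8). For $A^9$, the columns $\omega\col{(1),r_m}$ give (T9). By Theorem~\ref{T:def} and the implications preceding it, three claims remain.

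\emph{\textup{(T6)} fails for $A^7$ and $A^8$.} Let $Z=A^*$ if $n=7$ and $Z=B_{0,\emptyset}$ if $n=8$. Suppose that $X\supseteq Z$ is as in (T6). Then $X\cap C$ is computable for each cell $C$ omitting $a_n$, so $N\cap\partial X\subseteq\{a_n\}$. By Lemma~\ref{L:bd}, $\partial Z$ is contained in the union of $\{a_n\}$ and a cell omitting $a_n$. But $a_n$ is a limit point of $\partial Z$.

\emph{\textup{(T7)} fails for $A^8$.} A witness would be almost covered by finitely many $B_{0,\sigma}$ and a computable member of $\D(A^8)$. Since $T$ is infinite, some other $B_{0,\tau}$ would then be almost contained in a computable $R\in\D(A^8)$. This is impossible, as $a_8\in\partial B_{0,\tau}$ and $a_8\notin[R]$.

\emph{\textup{(T8)} fails for $A^9$.} Identify the column $\omega\col{(1),\diamond}$ with $\omega$, and let $G_0\subseteq X\in\D(A^9)$. Within this column, $X$ is almost contained in some $G_m$, and every computable $R\in\D(A^9)$ is almost contained in $G_0$. Choose $m'$ with $G_{m'}-G_m$ infinite. Then $G_{m'}-(X\cup R)$ is an infinite subset of $G_{m'}-G_0$. It has no infinite computable subset, so it is not c.e.
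\end{proof}

\subsection{From isomorphisms of trees to isomorphisms of lattices}

\begin{lemma}\label{L:iso}
If $T\cong T'$, then some permutation of $\Omega$ maps $\La_T$ onto $\La_{T'}$ and fixes $A^7$, $A^8$ and $A^9$.
\end{lemma}

\begin{proof}
Let $g\colon T\to T'$ be an isomorphism. Write $T$ as an increasing union of finite subtrees $T_i$, and choose computable automorphisms $g_i$ of the tree $\omega^{<\omega}$ agreeing with $g$ on $T_i$.

An automorphism $f$ of $\omega^{<\omega}$ acts on the triples $(a,w,z)$ over a block as follows. It replaces the label of $a$ by its image under $f$, keeping the $k$'s. It replaces $w$ by $f(w)$ if $w\in\omega^{<\omega}$, and it changes nothing else. Let $\rho$ act by $g_i$ over each $N_{c,i}$, and as the identity over the root and the hubs. Define $\rho_m$ in the same way, using $g_{\min(i,m)}$ over $N_{c,i}$. Each $\rho_m$ is a computable permutation.

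The permutation $\rho$ permutes the cones. On any one generator of $\I_T$ it agrees with $\rho_m$ for all large $m$. For $B_{c,\sigma}$ this is because $g_i$ and $g_m$ agree on the initial segments of $\sigma$ whenever $\sigma\in T_m$ and $i\ge m$. For such $m$ we also have
\[\rho(B_{c,\sigma})\subseteq B_{c,g(\sigma)}\cup\textstyle\bigcup_{i<m}Y_{c,i}.\]
The other generators are sent to generators. So for $X\in\I_T$ we have $\rho(X)=^*\rho_m(X)$ for large $m$. Thus $\rho(X)\in\I_{T'}$, and $\rho(X)$ is computable iff $X$ is. The same argument applies to $\rho^{-1}$.
\end{proof}

\subsection{Recovering the tree}
Call $X\in\La_T$ \emph{bare at} $u\in\mathcal S$ if $u\notin\Int X$ and, for every $Y\in\La_T$ with $u\notin\Int Y$, the set $\partial X\cap\Int Y$ misses a neighborhood of $u$. The \emph{height} of $u$ is the supremum of the $k\in\omega$ such that $u$ lies in the $k$th Cantor--Bendixson derivative of $\partial X$ for some $X$ bare at $u$.

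\begin{lemma}\label{L:bare}
Let $a\in N$. Every generator is bare at $a$. If $X$ is bare at $a$, then in some neighborhood of $a$ the set $\partial X$ is covered by the boundaries of finitely many generators. If $a\in N_{c,i}$, then $a$ has height $i^2+i-|\lambda(a)|$.
\end{lemma}

\begin{proof}
A generator has its boundary in $N$ and its interior outside $N$. If $a\notin\Int Y$, then $N\cap\Int Y$ is a cell omitting $a$. This proves the first claim.

If $X$ is bare at $a$, then $X\subseteq^*Z\cup C$ for a finite union $Z$ of generators and a cell $C$ omitting $a$. Outside $[C]$ we have $\partial X\subseteq\partial Z\cup\Int Z$. Since $a\notin\Int Z$, bareness says that $\partial X\cap\Int Z$ misses a neighborhood of $a$. This proves the second claim.

So the height of $a\in N_{c,i}$ is at most its Cantor--Bendixson rank in $N$, which is $i^2+i-|\lambda(a)|$. The generator $Y_{c,i}$ shows that this value is attained.
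\end{proof}

A \emph{bisimulation} between $T$ and $T'$ is a relation $\sim$ with $\emptyset\sim\emptyset$ such that, whenever $\sigma\sim\sigma'$, each child of either node is related to a child of the other.

\begin{lemma}\label{L:bisim}
If an isomorphism $\La_T\to\La_{T'}$ sends $A^n$ to $A^n$ for some $n\in\{7,8,9\}$, then there is a bisimulation between $T$ and $T'$.
\end{lemma}

\begin{proof}
The isomorphism induces a homeomorphism $h$ of the Stone spaces that respects interiors, boundaries, bareness and heights. By Lemma~\ref{L:bd}(3), $h(a_n)=a_n$.

We first find hubs with $h((c))=(c')$. This is immediate for $n=8,9$. Let $n=7$. Among the generators, only $A^*$ has a boundary that accumulates at the root. By Lemma~\ref{L:bare}, near the root the set $h(\partial A^*)$ consists of the root and hubs. So $h$ sends almost every hub to a hub.

Let $N_{c,i}^\sigma$ be the set of points of $N_{c,i}$ with label $\sigma$. We claim:
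\begin{enumerate}
\item[$(\ast)$] For each $\sigma\in T$ there is a finite set $F\subseteq T'$ of nodes of length $|\sigma|$ such that $h(N^\sigma_{c,i})\subseteq\bigcup_{\sigma'\in F}N^{\sigma'}_{c',i}$ for almost all $i$.
\end{enumerate}
The only generators whose boundaries accumulate at $(c')$ are the $B_{c',\tau}$. By Lemma~\ref{L:bare}, near $(c')$ the set $h(\partial B_{c,\sigma})$ is covered by finitely many $\partial B_{c',\tau}$ with $\tau\in T'$. So if $i$ is large and $a\in N^\sigma_{c,i}$, then $h(a)\in N^{\sigma'}_{c',i'}$, where $\sigma'$ is an initial segment of one of these $\tau$ and $|\sigma'|\le i'$. Comparing heights gives
\[i^2+i-|\sigma|=i'^2+i'-|\sigma'|.\]
The intervals $[i^2,i^2+i]$ are pairwise disjoint, so $i=i'$ and $|\sigma|=|\sigma'|$. This proves $(\ast)$.

For $\sigma\in T$ and $\sigma'\in T'$ of equal length, put $\sigma\sim\sigma'$ if $h(N^\sigma_{c,i})$ meets $N^{\sigma'}_{c',i}$ for infinitely many $i$. By $(\ast)$, $\emptyset\sim\emptyset$. Suppose that $\sigma\sim\sigma'$ and that $\tau=\sigma^\frown l\in T$. Let $F$ be given by $(\ast)$ for $\tau$. For infinitely many $i$ there is an $a\in N^\sigma_{c,i}$ with $h(a)\in N^{\sigma'}_{c',i}$. If $i$ is large, the points $a^\frown(k,l)$ lie in $N^\tau_{c,i}$ and converge to $a$ as $k\to\infty$. Their images eventually lie in the cone of $h(a)$, and they have labels in $F$. These labels are therefore children of $\sigma'$. Since $F$ is finite, a single child $\tau'$ occurs for infinitely many $i$, and then $\tau\sim\tau'$. The other direction follows by using $h^{-1}$.
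\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
We use the tree of tuples of Friedman and Stanley \cite{FS}. The \emph{main} nodes of $T(\Gamma)$ are all sequences $\sigma=(v_1+1,\dots,v_k+1)$ with $v_1,\dots,v_k\in\omega$. To each we attach \emph{side} nodes $\sigma^\frown0^j$ for $1\le j\le t+1$, where $t$ codes the equalities and edges among $v_1,\dots,v_k$ in $\Gamma$. Let $A_\Gamma$ be the image of $A^n\in\La_{T(\Gamma)}$ given by Theorem~\ref{T:B}. It is $\D$-maximal of Type $n$ by Lemma~\ref{L:types}.

If $\Gamma\cong\Gamma'$ then $T(\Gamma)\cong T(\Gamma')$, so $A_\Gamma\approx A_{\Gamma'}$ by Lemma~\ref{L:iso}. Conversely, if $A_\Gamma\approx A_{\Gamma'}$, then Lemma~\ref{L:bisim} gives a bisimulation. Related nodes can be extended by the same numbers of steps. So main nodes are related only to main nodes, and related main nodes have side paths of equal length. The bisimulation is thus a back-and-forth system between $\Gamma$ and $\Gamma'$, and $\Gamma\cong\Gamma'$.

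Universality now follows from Theorem~\ref{T:known}(d). Finally, let $P$ be a $\Sigma^1_1$-complete set, and apply this to the relation ``$m=m'$ or $m,m'\in P$''. For a fixed $m_0\in P$ we have $m\in P$ iff $A_{\Gamma_m}\approx A_{\Gamma_{m_0}}$. Every orbit is $\Sigma^1_1$, so the orbit of $A_{\Gamma_{m_0}}$ is $\Sigma^1_1$-complete.
\end{proof}

\section{Building the representations}\label{S:con}

It remains to prove Theorems \ref{T:A} and \ref{T:B}. We move balls down a tree, as in \cite{CDH,CGL}. The branching over cells comes from Lachlan's construction of hhsimple sets \cite{La}, and the permitting goes back to Martin \cite{Ma}. What we add is that the balls carry a copy of a prescribed ideal.

\subsection{Requirements}
We are given a cell system $(\Pa_n)$ on $\omega$, an enumeration of a c.e.\ set $H$, and a uniformly c.e.\ chain $D_0\subseteq D_1\subseteq\cdots$. The chain generates an ideal $\I$, which we assume contains no nonempty cell. We may arrange, without changing $D_0$, that $D_{n,s}\subseteq D_{n+1,s}$ and $\{0,\dots,n-1\}\subseteq D_{n,0}$. Then every member of $\I$ is contained in some $D_n$. Let $(U_n,V_n)$ effectively list all pairs of c.e.\ sets, each pair infinitely often.

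We use two copies of $\omega$, whose members we call \emph{elements} and \emph{balls}. The cells, the $D_n$ and the $U_n$ are sets of elements, and the $V_n$ are sets of balls. We build an injection $p$ from elements to balls and a c.e.\ set $M$ of balls. A node of length $n$ has the following requirement.
\begin{enumerate}
\item[$\mathcal R_n$:] If $U_n\cup D_n=\omega$, then either only elements of $U_n$ and balls of $V_n$ travel past the node, or almost every ball of $V_n$ that reaches the node lies in $M\cup p(D_n)$.
\end{enumerate}
It may not move elements that have appeared in $D_n$. This restriction will make $p\rest D_n$ partial computable.

\subsection{The Construction}
Each node $\alpha$ of length $n$ has a part $C_\alpha\in\Pa_n$, the root having $\omega$. The successors of $\alpha$ are the nodes $\alpha^\frown(o,C)$, where the \emph{outcome} $o$ is $\infty$ or $f$, and $C\in\Pa_{n+1}$ is contained in $C_\alpha$. The part of $\alpha^\frown(o,C)$ is $C$.

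At any moment a ball in play carries one element, or carries one \emph{fuse}, or is \emph{blank}. Fuses mark the balls that may enter $M$. Each node has a finite \emph{stream} of balls, some of which it has \emph{claimed}. When $\alpha$ \emph{sends} a ball to outcome $o$, the ball stays in the stream of $\alpha$ and also joins the stream of one $o$-successor. A ball carrying an element goes to the successor whose part contains that element. Blank balls sent to $o$ are dealt to the $o$-successors in rotation. A ball carrying a fuse goes to the first $o$-successor.

To \emph{initialize} $\alpha$, we cancel the claims of $\alpha$ and its extensions, return all these nodes to Step 0 below, and empty the streams of the proper extensions of $\alpha$. What the balls carry is not changed.

Let $|\alpha|=n$. A ball is \emph{$\alpha$-free} at stage $s$ if it lies in the stream of $\alpha$, is not claimed by $\alpha$, is not in $M$, and carries no element of $D_{n,s}$. The node $\alpha$ runs the following program, in which $s$ always denotes the current stage.

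\smallskip
\noindent\emph{Step 0.} Wait for an $\alpha$-free blank ball. Claim it and put a fuse on it. While this claim lasts, the ball is the \emph{marker} of $\alpha$.

\noindent\emph{Step 1.} Claim all unclaimed balls in the stream. They form the \emph{batch}. Let $k$ be its size.

\noindent\emph{Step 2.} Obtain $k+1$ blank balls by doing the following $k+1$ times.
\begin{enumerate}
\item[(a)] Wait for an $\alpha$-free blank ball $y$, and claim it.
\item[(b)] Wait for an $\alpha$-free ball $y'\in V_{n,s}$ with $y'>\max(y,n)$. Move whatever $y'$ carries to $y$. Give up the claim on $y$ and claim $y'$.
\end{enumerate}

\noindent\emph{Step 3.} Wait until each element carried by the batch lies in $D_{n,s}\cup U_{n,s}$. Move those not in $D_{n,s}$ to distinct balls obtained in Step 2. Send all $k+1$ of these balls to outcome $\infty$, and call them \emph{passed}. Put a fuse on each ball of the batch that is now blank, and call all balls of the batch \emph{retained}. Passed and retained balls stay claimed. Return to Step 1.

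\smallskip
On its \emph{turn}, $\alpha$ \emph{acts} if it can carry out its next instruction. In that case it first initializes its $f$-successors and empties their streams, and then carries out the instruction. Whether or not it acts, it ends its turn by sending to outcome $f$ each ball of its stream that it has not claimed and that is not already in the stream of an $f$-successor.

At stage $s$ we do the following, taking $H_{-1}=H_0$.
\begin{enumerate}
\item Initialize each $\alpha$ with $H_s\rest|\alpha|\ne H_{s-1}\rest|\alpha|$.
\item Enumerate into $M$ each ball $y$ that carries a fuse, is not a marker, and satisfies $H_s\rest y\ne H_{s-1}\rest y$.
\item Add to the stream of the root the ball $2s$, carrying the element $s$, and the blank ball $2s+1$.
\item Give each node of length at most $s$ one turn, shorter nodes first.
\end{enumerate}

Several facts are immediate from the rules. Incomparable nodes have disjoint streams, and the elements in the stream of $\alpha$ belong to $C_\alpha$. A node moves things only within its stream, never touches the balls it has passed or retained, and never moves an element of $D_{|\alpha|,s}$. A fuse is never destroyed, and it can only move to a smaller ball. A ball in $M$ keeps its fuse.

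\subsection{Verification}
The root is \emph{true}. A true node has outcome $\infty$ if it acts infinitely often and outcome $f$ otherwise, and its successors with that outcome are true. So each $C\in\Pa_n$ is the part of exactly one true node of length $n$.

By induction, a true node $\alpha$ is initialized only finitely often. After that, no ball or element leaves its stream, and no shorter node moves anything in it. We only consider stages after this point. Let $S_\alpha$ be the set of balls, and $E_\alpha$ the set of elements, that eventually lie in the stream of $\alpha$. The \emph{pile} $P_\alpha$ consists of the balls of $S_\alpha$ that are not in $S_\beta$ for any true successor $\beta$.

\begin{lemma}\label{L:basic}
Every element $x$ comes to rest on a ball $p(x)$. The map $p$ is injective and its range misses $M$. If $\alpha$ is true and $|\alpha|=n$, then:
\begin{enumerate}
\item $\alpha$ does not wait forever at Step \textup{0} or Step \textup{2(a)};
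\item $S_\alpha$ and $E_\alpha=p^{-1}(S_\alpha)$ are computable, and $C_\alpha-E_\alpha\subseteq^*D_n$;
\item $p^{-1}(P_\alpha)\subseteq^*D_n$, and $p$ maps this computable set computably onto a computable set;
\item $p\rest D_n$ is partial computable, and for $n=0$ this is uniform in the data.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, infinitely many blank balls join the stream of $\alpha$, each still blank at the next turn of $\alpha$. This is clear at the root. If $\alpha$ has outcome $\infty$, it passes at least one blank ball in each cycle. If it has outcome $f$, it eventually sends on each new blank ball at once. In both cases rotation supplies every true successor. This gives (1).

Suppose $\alpha$ has outcome $\infty$. Step 1 takes everything that has not yet been dealt with. So each ball of $S_\alpha$ other than the marker, and each element of $E_\alpha$, is eventually passed or retained. We can observe which happens. Retained elements lie in $D_n$, and a retained ball never changes what it carries. If instead $\alpha$ has outcome $f$, then all but finitely many balls and elements are sent to $f$-successors after its last action. In either case $S_\alpha$ and $E_\alpha$ are partitioned into finitely many c.e.\ pieces, one for each true successor and one left at $\alpha$. By induction all these sets are computable, and $C_\alpha-E_\alpha\subseteq^*D_n$.

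An element $x$ can be moved only by nodes of length at most $x$. So if $x\in E_\alpha$ for a true $\alpha$ of length $x+1$, it comes to rest. Otherwise $x$ is left at a true node $\gamma$. If it is retained by $\gamma$, or lies in a batch that $\gamma$ never finishes, it is at rest. The remaining case is that $\gamma$ has outcome $f$ and passed $x$ to an $\infty$-successor. That successor is initialized finitely often and receives finitely many balls. Any node with these two properties acts finitely often, since each cycle passes a new ball, and so its successors have the same properties. As there are only finitely many nodes of length at most $x$, again $x$ comes to rest. The claims about $p$, and (2) and (3), now follow.

For (4), the elements are partitioned into finitely many computable sets, namely the $p^{-1}(P_\gamma)$ for true $\gamma$ of length less than $n$ and the $E_\beta$ for true $\beta$ of length $n$. On the former use (3). For $x\in E_\beta\cap D_n$, wait until $x$ is in the stream of $\beta$ and has appeared in $D_n$. It never moves again. When $n=0$, this procedure needs no nonuniform information.
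\end{proof}

\begin{lemma}\label{L:req}
Let $\alpha$ be true, $|\alpha|=n$, and $U_n\cup D_n=\omega$. If $\alpha$ has outcome $\infty$, then $S_\beta\subseteq V_n$ and $E_\beta\subseteq U_n$ for each true successor $\beta$. If it has outcome $f$, then $S_\alpha\cap V_n\subseteq^*M\cup p(D_n)$. If $V_n\cup p(D_n)=\omega$, the outcome is $\infty$.
\end{lemma}

\begin{proof}
The first claim holds by Steps 2 and 3. With outcome $f$, the node must wait forever at Step 2(b). So almost every $y'\in S_\alpha\cap V_n$ fails to be $\alpha$-free at all late turns, although $\alpha$ has not claimed it. Such a ball is in $M$, or else it carries an element of $D_{n,s}$, which never moves again. If also $V_n\cup p(D_n)=\omega$, we get $S_\alpha\subseteq^*M\cup p(D_n)$. Then $E_\alpha\subseteq^*D_n$, so $C_\alpha\in\I$, contrary to our assumption.
\end{proof}

Taking $U_n=V_n=\omega$, we see that for infinitely many $n$ all true nodes of length $n$ have outcome $\infty$. They pass only balls greater than $n$. Hence the piles partition the balls, and $S_\alpha$ is the union of the piles $P_\beta$ for true $\beta\succcurlyeq\alpha$. Put $Z_\alpha=P_\alpha-\ran p$. This set is computable by Lemma~\ref{L:basic}.

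\begin{lemma}\label{L:copy}\leavevmode
\begin{enumerate}
\item If $X\in\I$ then $p(X)$ is c.e., and $p(X)$ is computable iff $X$ is.
\item For each c.e.\ set $W$ of balls there is an $n$ such that every true $\beta$ of length $n+1$ satisfies $S_\beta\subseteq W$ or $S_\beta\cap W\subseteq^*M\cup p(D_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $p(X)$ is c.e.\ by Lemma~\ref{L:basic}(4). If $X$ is computable, choose $n$ with $X\subseteq D_n$ and $(U_n,V_n)=(\overline X,\omega)$. If $p(X)$ is computable, choose $n$ with $X\subseteq D_n$ and $(U_n,V_n)=(\omega,\overline{p(X)})$. In both cases, Lemma~\ref{L:req} shows that all true nodes of length $n$ have outcome $\infty$ and that $X$ misses $E_\beta$ for every true $\beta$ of length $n+1$. So $X$ is covered by finitely many sets $p^{-1}(P_\gamma)$. By Lemma~\ref{L:basic}(3), both $X$ and $p(X)$ are computable.

(2) Apply Lemma~\ref{L:req} with $(U_n,V_n)=(\omega,W)$.
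\end{proof}

\begin{lemma}\label{L:deg}
$M\equiv_TH$. If $H$ is as in Theorem~\ref{T:known}\textup{(c)}, then $Z_\alpha\subseteq^*M$ for all true $\alpha$.
\end{lemma}

\begin{proof}
A ball $y$ enters $M$ only when $H\rest y$ changes, so $M\le_TH$.

To decide whether $m\in H$, use $M$ to search for $t$ and $z$ such that $M_t\rest z=M\rest z$ and, at the end of stage $t$, there are $m+2$ markers below $z$ belonging to nodes longer than $m$. The final markers of true nodes show that the search ends. Suppose $m$ entered $H$ at a stage $s>t$. The fuses of those markers would then sit on $m+2$ distinct balls below $z$ and outside $M$. One of these balls satisfies $y>m$. A marker always carries the fuse placed by its owner, and all nodes longer than $m$ are initialized at stage $s$. So $y$ would not be a marker, and it would enter $M$. This contradicts the choice of $t$. Hence $m\in H$ iff $m\in H_t$.

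For the last claim we may assume that $\alpha$ has outcome $\infty$, since otherwise $P_\alpha$ is finite. Each $y\in Z_\alpha$ other than the marker is retained with a fuse at a stage $t(y)$. As $Z_\alpha$ is computable, $t$ extends to a total computable function. For almost all $y$, the string $H\rest y$ changes after stage $t(y)$, and then $y$ enters $M$.
\end{proof}

\subsection{Proof of Theorem \ref{T:A}}\label{S:proofA}
Take $\Pa_n=\{\omega\}$ for all $n$, and take $H\in\mathbf h$ as in Theorem~\ref{T:known}(c). Then $M\in\mathbf h$. There is a single true node $\beta$ of each length $n+1$, and $\overline{S_\beta}\subseteq^*M\cup p(D_n)$ by Lemmas \ref{L:basic}(3) and \ref{L:deg}. By Lemma~\ref{L:copy}(2), each c.e.\ set $W$ has an $n$ with
\[W\subseteq^*M\sqcup p(D_n)\quad\text{or}\quad W\cup(M\sqcup p(D_n))=^*\omega.\]
So $M$ is $\D$-maximal. If $W\in\D(M)$, the second alternative would make $M$ computable. Thus $W\subseteq^*p(D_n)$, and $W=^*p(X)$ for the c.e.\ set $X=\{x\in D_n:p(x)\in W\}$. By Lemma~\ref{L:copy}(1), the map $X\mapsto p(X)$ witnesses $\I\cong_c\D(M)$.\qed

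\subsection{Proof of Theorem \ref{T:B}}\label{S:proofB}
Identify $\Omega$ with $\omega$ and take $H=\emptyset$, so that $M=\emptyset$. By $(\dagger)$, no nonempty cell is in $\I$, so the construction applies. We turn $p$ into a bijection by absorbing the sets $Z_\alpha$. Below, $\alpha$ and $\beta$ range over true nodes.

Using $(\dagger)$ and Lemma~\ref{L:basic}(2), choose one at a time pairwise disjoint infinite computable sets $R_\alpha\in\I$ with $R_\alpha\subseteq E_\alpha-D_{|\alpha|}$. Let $q$ map $R_\alpha$ onto $p(R_\alpha)\cup Z_\alpha$ by a computable bijection, and let $q$ agree with $p$ elsewhere. Since the piles partition the balls, $q$ is a bijection. The set $D_n$ meets only those finitely many $R_\alpha$ with $|\alpha|<n$. So $q\rest D_0=p\rest D_0$, each $q\rest D_n$ is partial computable, and Lemma~\ref{L:copy}(1) holds for $q$ in place of $p$.

Fix $\alpha$ and let $R=\bigcup_{\beta\prec\alpha}R_\beta$. We have $S_\alpha=p(E_\alpha)\cup\bigcup_{\beta\succcurlyeq\alpha}Z_\beta$, and the sets $R_\beta$ meeting $E_\alpha-R$ are exactly those with $\beta\succcurlyeq\alpha$. Hence
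\[q(E_\alpha-R)=S_\alpha-q(R).\]
Both $R$ and $C_\alpha-E_\alpha$ are computable members of $\I$. It follows that $q(C_\alpha)$ is computable and that $q^{-1}(S_\alpha)\in\La(\I)$. Every cell is a finite union of sets $C_\alpha$, so $q$ sends every member of $\La(\I)$ to a c.e.\ set.

Conversely, let $W$ be c.e., and take $n$ from Lemma~\ref{L:copy}(2). Remove from $W$ those sets $S_\beta$ with $|\beta|=n+1$ that it contains. The remainder $W'$ is c.e., and
\[W'\subseteq^*p(D_n)\cup\bigcup_{|\alpha|\le n}Z_\alpha\subseteq q\Bigl(D_n\cup\bigcup_{|\alpha|\le n}R_\alpha\Bigr).\]
So $W'\subseteq q(D_m)$ for some $m$, and $q^{-1}(W')$ is a c.e.\ subset of $D_m$. Therefore $q^{-1}(W)\in\La(\I)$.\qed

\end{document}
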